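# Three-manifold groups among generalized Fibonacci groups: a classification up to quasi-isometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howie and Williams determined, with two exceptions, which groups of Fibonacci type $G_n(m,k)$ are 3-manifold groups. We treat the whole five-parameter family of Prishchepov groups, whose relators have arbitrary length. Among those that are not virtually free, we determine exactly which are quasi-isometric to 3-manifold groups. The answer is given by explicit conditions on the parameters, and every group that occurs is itself a 3-manifold group.

## 1. Introduction

For $n,r,s\ge1$ and $k,q\in\mathbb Z$, the *Prishchepov group* [P] is
$$P=\langle x_i\ (i\in\mathbb Z/n)\mid x_ix_{i+q}\cdots x_{i+(r-1)q}=x_{i+k}x_{i+k+q}\cdots x_{i+k+(s-1)q}\rangle .$$
Taking $(r,s,q)=(2,1,m)$ gives the groups of Fibonacci type $G_n(m,k)$. These include the Fibonacci groups $F(2,n)=G_n(1,2)$, the Sieradski groups $S(2,n)=G_n(2,1)$ and the groups $H(n,m)=G_n(m,1)$. Taking $s=q=1$ and $k=r$ gives the generalized Fibonacci groups $F(r,n)$.

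### Previous results

* The groups $F(2,n)$ with $n$ even [HKM] and $S(2,n)$ [S, CHK] are 3-manifold groups. Many further constructions are known; see [W2] for references.
* Howie and Williams [HW] classified the 3-manifold groups $G_n(m,k)$, apart from $H(9,4)$ and $H(9,7)$. When $\gcd(n,m,k)=1$, only Fibonacci, Sieradski and cyclic groups occur.
* Merzenich [Me], as reported in [CW, §2], showed that $H(9,4)$ is not a 3-manifold group, and that $H(9,7)$ is one if and only if it is cyclic of order 37.
* For several subfamilies with $n$ odd, the groups are known not to be fundamental groups of finite-volume hyperbolic 3-orbifolds [Ma, SV, BV].

### New results

Put
$$A=k,\qquad B=(r-s)q-k,\qquad N=n/\gcd(n,A,B).$$
We count finite groups as virtually free.

**Main Theorem.** *Let $P$ be a Prishchepov group that is not virtually free. The following are equivalent.*

1. *$P$ is quasi-isometric to the fundamental group of a compact 3-manifold.*
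2. *$P$ is virtually a 3-manifold group.*
3. *$P$ is a 3-manifold group.*
4. *One of the following holds:*
   * **(T)** *$r=s$;*
   * **(S)** *$\gcd(r,s)=1$ and $A\equiv B \pmod n$;*
   * **(F)** *$r/s\in\{2,\frac12\}$, $N$ is even, and $n$ divides $A+2B$ or $2A+B$.*

*When they hold, $P$ is a free product of cyclic groups, fundamental groups of Seifert manifolds and, in case (F), copies of $F(2,N)$.*

**Corollary A.** *Let $\gcd(n,m,k)=1$. Then $G_n(m,k)$ is infinite and quasi-isometric to a compact 3-manifold group if and only if $n\geq 6$ and one of the following holds:*

* *$m\equiv2k \pmod n$, so that the group is $S(2,n)$;*
* *$n$ is even and $k\equiv 2m$ or $k\equiv-m \pmod n$, so that the group is $F(2,n)$.*

**Corollary B.** *Let $r\ge2$. An infinite group $F(r,n)$ is a 3-manifold group if and only if either $n\mid r+1$, or $r=2$ and $n$ is even. No other infinite $F(r,n)$ is quasi-isometric to a compact 3-manifold group.*

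**Corollary C.** *A Prishchepov group that is isomorphic to a lattice in $\operatorname{Isom}(\mathbb H^3)$ is isomorphic to $F(2,N)$ with $N\ge8$ even.*

The new content is the implication (2)⇒(4). It extends the classification of the infinite groups in [HW, Me] from $(r,s)=(2,1)$ to all $r,s$. It also strengthens that classification in the original family. For example, [HW] excludes $F(2,n)$ for odd $n\geq 9$, and $H(9,3)$, by using an element of order two. That argument says nothing about finite-index subgroups. Corollary A shows that none of those subgroups is a 3-manifold group. Many cases of (4)⇒(3) are known, and we include a proof for completeness.

We do not determine which Prishchepov groups are finite or virtually free, or which of those are 3-manifold groups. In particular, we do not decide whether $H(9,7)\cong\mathbb Z/37$.

## 2. Quoted results

We use standard Bass–Serre theory and 3-manifold topology [AFW]. In particular, a finitely generated one-ended virtual 3-manifold group has a normal finite-index subgroup $\pi_1M$, where $M$ is compact, orientable, irreducible and aspherical, with incompressible (possibly empty) boundary. We also use the following.

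**(Q1)** [HL] A finitely generated group quasi-isometric to a compact 3-manifold group is virtually a compact 3-manifold group.

**(Q2)** [R, Theorem 2; HW, §2] A nontrivial group with a finite classifying space of positive Euler characteristic is not virtually a 3-manifold group.

**(Q3)** The algebraic torus theorem [DS]. Suppose that a finitely generated group $\Gamma$ has a virtually polycyclic subgroup $H$ such that the pair $(\Gamma,H)$ has at least two ends. Then $\Gamma$ splits nontrivially over a virtually polycyclic subgroup, or is virtually polycyclic, or maps with virtually polycyclic kernel onto a non-elementary discrete group of isometries of $\mathbb H^2$. The hypothesis holds if a finite-index subgroup of $\Gamma$ splits nontrivially over $\mathbb Z$ or $\mathbb Z^2$.

**(Q4)** Let $M$ be as above. Suppose that it is not Seifert fibred and has no essential torus or annulus. By geometrization, $M$ minus its boundary tori has a complete finite-volume hyperbolic metric with compact, possibly empty, geodesic boundary. Every automorphism of $\pi_1M$ is induced by an isometry. This is Mostow–Prasad rigidity; see [F] for the case of nonempty boundary.

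**(Q5)** Let $n$ be even, let $\gcd(n,m,k)=1$, and suppose that $G_n(m,k)$ is infinite. Then its presentation is aspherical unless $m\equiv2k$, $k\equiv2m$ or $k\equiv-m \pmod n$. This is [GH, Theorem 3.2] together with [W1, Theorem 2]. The lists are reproduced in [HW, §2], and the other groups on them with $n$ even are finite [CW, §2].

**(Q6)** Cyclic groups, the groups $F(2,N)$ with $N$ even, and free products of 3-manifold groups are 3-manifold groups. Suppose that a torsion-free group has a central subgroup $\mathbb Z$ whose quotient is either a finite free product of cyclic groups, or a cocompact discrete group of orientation-preserving isometries of $\mathbb E^2$ or $\mathbb H^2$. Then it is the fundamental group of a compact Seifert manifold. In the second case the manifold is closed and aspherical.

## 3. Primitive groups

We use the standard shift extension (see [GH, B]). Let $t$ have order $n$ and act on $P$ by $tx_it^{-1}=x_{i+1}$. Put $y=x_0t^q$. Then $y^j=x_0x_q\cdots x_{(j-1)q}t^{jq}$, so
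$$P\rtimes\langle t\rangle=\langle y,t\mid t^n,\ y^r=t^Ay^st^B\rangle. \tag{3.1}$$

Call a group *primitive* if it is given as
$$E=\langle C,y\mid y^r=ay^sb\rangle,$$
where $C=\langle a,b\rangle$ is a finite cyclic group and $r,s$ are distinct coprime positive integers. Throughout Sections 3–7, $E$ is primitive.

Rearranging the relation, and replacing $y$ by $y^{-1}$, give two symmetries of the data:
$$(r,s,a,b)\mapsto(s,r,a^{-1},b^{-1}),\qquad (r,s,a,b)\mapsto(r,s,b^{-1},a^{-1}).\tag{3.2}$$

**Lemma 3.1.** *If the image of $C$ under a homomorphism of $E$ has order at most 2, then the image of $E$ is finite.*

*Proof.* Work in the image. If $a=1$ or $b=1$, the other one equals $y^{r-s}$, and the image is finite cyclic.

Otherwise $a=b=a^{-1}$, so $y^r=ay^sa^{-1}$ and $y^{r^2}=y^{s^2}$. Thus $y$ has finite order prime to $rs$, and $a$ normalizes $\langle y\rangle=\langle y^s\rangle$. ∎

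**Lemma 3.2.** *Every action of $E$ on a tree without inversions has a fixed point. Hence $E$ is finite or one-ended.*

*Proof.* Let $v$ be a vertex fixed by $C$. Then $a$ maps the segment $[v,y^sv]$ onto $[v,y^rv]$, so these have equal length. If $y$ were hyperbolic, the length of $[v,y^jv]$ would be strictly increasing in $j\geq1$. So $y$ fixes a vertex $w$.

The midpoint of $[v,y^jv]$ is the point of $\operatorname{Fix}(y^j)$ nearest to $v$, and so it lies on $[v,w]$. The midpoints for $j=r$ and $j=s$ are equidistant from $v$, so they coincide. This point is fixed by $y^r$, $y^s$ and $a$, and hence by $y$ and $b$. The last assertion follows from Stallings' theorem. ∎

## 4. A triangle group quotient

Put
$$p=r+s,\quad z=ba^{-1},\quad d=|C/\langle z\rangle|,\quad g=ay^s,\quad h=y^p.$$
The defining relation of $E$ becomes $gzg=h$. Let $\Lambda$ be the normal closure of $\{z,h\}$ in $E$. Then
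$$\Delta:=E/\Lambda=\langle a,y\mid a^d,\ y^p,\ (ay^s)^2\rangle .$$
Since $\gcd(s,p)=1$, this is the $(2,p,d)$ triangle group. It is infinite exactly when $1/p+1/d\le1/2$.

**Lemma 4.1.** *Let $\rho$ be a homomorphism of $E$ with $\rho(a)=\rho(b)$. Then $\rho(h)$ is central in $\rho(E)$ and generates $\rho(\Lambda)$. If $\rho(E)$ is infinite, so is $\Delta$.*

*Proof.* In the image, $h=y^p=g^2$ commutes with the generators $y$ and $g$. If $\Delta$ is finite, then $\rho(E)$ is central-by-finite, so its commutator subgroup is finite by Schur's theorem. Its abelianization is finite because $r\ne s$. ∎

**Proposition 4.2.** *Suppose that $\Delta$ is infinite. Then $h$ has infinite order in $E$. If also $a\ne b$, then $\Lambda$ is not finitely generated.*

*Proof.* The group $\Delta$ acts on the regular tessellation of $\mathbb E^2$ or $\mathbb H^2$ by $p$-gons with $d\geq3$ at each vertex. The action is simply transitive on oriented edges. The element $g$ acts as the half-turn about the midpoint of an edge, $C$ fixes an endpoint $v_0$ of this edge, and $y$ preserves an adjacent face $f_0$. Orient the plane so that $f_0$ is on the left of the edge from $v_0$ to $gv_0$.

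*Step 1: the abelianization of $\Lambda$.* Let $\widetilde\Lambda$ be the kernel of $C*\langle y\rangle\to\Delta$. It is the fundamental group of a graph of groups with trivial edge groups. The underlying graph $X$ joins the centre of each face to the vertices of that face. The vertex groups are conjugates of $\langle z\rangle$ and $\langle h\rangle$. So there is an exact sequence of $\mathbb Z\Delta$-modules
$$0\to \mathcal V\to\widetilde\Lambda^{\rm ab}\to H_1(X)\to0,\qquad \mathcal V=\bigoplus_v(\mathbb Z/|z|)\,z_v\ \oplus\ \bigoplus_f\mathbb Z\,h_f .$$
Here $v$ and $f$ run over the vertices and faces of the tessellation, $|z|$ is the order of $z$ in $C$, $z_{v_0}=[z]$ and $h_{f_0}=[h]$.

The graph $X$ cuts the plane into quadrilaterals, one for each edge of the tessellation. Their boundaries form a basis of $H_1(X)$, so $H_1(X)\cong\mathbb Z[\Delta/\langle g\rangle]$. The relator $R=gzgh^{-1}$ maps to the boundary of the quadrilateral with corners $v_0,gf_0,gv_0,f_0$.

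Hence $\mathbb Z\Delta[R]$ maps onto $H_1(X)$, and its intersection with $\mathcal V$ is $\mathbb Z\Delta(1-g)[R]$. Since $[R]=g[z]+[g^2]-[h]$, we have
$$(1-g)[R]=g[z]-[z]-[h]+g[h].$$
Therefore $\Lambda^{\rm ab}=\widetilde\Lambda^{\rm ab}/\mathbb Z\Delta[R]$ is the quotient of $\mathcal V$ by the relations
$$z_{\operatorname{head}(e)}-z_{\operatorname{tail}(e)}=h_{\operatorname{left}(e)}-h_{\operatorname{right}(e)},\tag{4.1}$$
one for each oriented edge $e$. These are discrete Cauchy–Riemann equations. The homomorphism to $\mathbb Z$ given by $z_v\mapsto0$, $h_f\mapsto1$ shows that $h$ has infinite order.

*Step 2: harmonic functions.* Suppose $a\neq b$, and let $\ell$ be a prime dividing $|z|$. For an $\mathbb F_\ell$-valued function $\varphi$ on the vertices of the tessellation, put
$$D\varphi(w)=\sum_{v\sim w}(\varphi(v)-\varphi(w)).$$
Substitute $z_v=\varphi(v)$ in (4.1). Since the plane is simply connected, the resulting equations can be solved for the $h_f$ in $\mathbb F_\ell$ exactly when $D\varphi=0$. So if the space of solutions of $D\varphi=0$ is infinite-dimensional, then so is $\operatorname{Hom}(\Lambda,\mathbb F_\ell)$, and we are done.

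As $D$ is symmetric, this space is dual to the cokernel of $D$ acting on finitely supported functions.

*Step 3: the cokernel is infinite-dimensional.* Let $L$ be the edge length, and fix a point $o$ that is not a vertex. Let $\psi\ne0$ be finitely supported, and let $v$ be a point of its support farthest from $o$. Choose an edge $vw$ making an angle of at most $\pi/d$ with the direction pointing away from $o$. By convexity of the distance function,
$$\operatorname{dist}(o,w)\ge \operatorname{dist}(o,v)+L\cos(\pi/d)\ge\operatorname{dist}(o,v)+L/2 .$$

Let $v'\neq v$ be another neighbour of $w$. The isosceles triangle $vwv'$ has angle at least $2\pi/d$ at $w$, so its angle at $v$ is at most $\pi/2-\pi/d$. Thus $\angle ovv'\ge\pi/2$, and $v'$ is strictly farther from $o$ than $v$ is. It follows that $D\psi(w)=\psi(v)\ne0$.

Let $\mathcal B(x)$ be the set of vertices within distance $x$ of $o$. We have shown that if $D\psi$ is supported in $\mathcal B(x)$, then $\psi$ is supported in $\mathcal B(x-L/2)$. So the cokernel has dimension at least $|\mathcal B(x)|-|\mathcal B(x-L/2)|$ for every $x$. This is unbounded, since $|\mathcal B(x)|$ grows at least quadratically. ∎

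## 5. Actions on hyperbolic 3-space

A subgroup of $\operatorname{Isom}(\mathbb H^3)$ is *elementary* if it has a finite orbit in $\mathbb H^3\cup\partial\mathbb H^3$. Call a homomorphism $\rho:E\to\operatorname{Isom}(\mathbb H^3)$ *mixed* if exactly one of $\rho(a),\rho(b)$ reverses orientation.

Let $J$ be the reflection acting on $\partial\mathbb H^3$ by $\zeta\mapsto1/\bar\zeta$. Conjugation by $J$ acts on $\mathrm{SL}_2(\mathbb C)$ by
$$X=\begin{pmatrix}c&u\\v&w\end{pmatrix}\longmapsto X^\sigma=\begin{pmatrix}\bar w&\bar v\\\bar u&\bar c\end{pmatrix}.$$
For $|\alpha|=1$, the rotation $D_\alpha=\operatorname{diag}(\alpha,\bar\alpha)$ commutes with $J$. Any finite cyclic group of isometries can be conjugated so that its elements have the form $D_\alpha$ or $D_\alpha J$. It then preserves the axis from $0$ to $\infty$. Note that
$$D_\alpha XD_\beta=\begin{pmatrix}\alpha\beta c&\alpha\bar\beta u\\\bar\alpha\beta v&\bar\alpha\bar\beta w\end{pmatrix}.\tag{5.1}$$

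An orientation-reversing isometry has the form $YJ$ with $Y\in \mathrm{SL}_2(\mathbb C)$. The matrix $Z=YY^\sigma$ has real trace, and
$$(YJ)^{2j}=Z^j,\qquad (YJ)^{2j+1}=Z^jYJ,\qquad ZY=YZ^\sigma.\tag{5.2}$$

**Lemma 5.1.** *We have $\rho(a)=\rho(b)$ in each of the following situations:*

1. *$\rho(E)$ preserves orientation and fixes no point of $\partial\mathbb H^3$;*
2. *$\rho(E)$ is non-elementary and $\rho$ is not mixed.*

*Proof.* Write $(\rho(a),\rho(b))$ as $(D_\alpha,D_\beta)$ or $(D_\alpha J,D_\beta J)$. We must show that $\omega=\alpha\bar\beta$ is real. Write $\rho(y)=Y$ or $YJ$, where $Y$ has entries $c,u,v,w$. Choose the sign of $\alpha$ so that the defining relation holds for the matrices.

*All generators preserve orientation.* Since neither $0$ nor $\infty$ is fixed, $uv\ne0$. By Cayley–Hamilton, $Y^j=\lambda_jY+\mu_jI$. The numbers $\lambda_r,\lambda_s$ are not both zero, because $\gcd(r,s)=1$ and $Y$ is not scalar. The off-diagonal entries of the relation give $\lambda_r=\omega\lambda_s=\bar\omega\lambda_s$, so $\omega$ is real. This proves (1), and it proves (2) in this case.

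*$\rho(y)$ preserves orientation and $\rho(a),\rho(b)$ reverse it.* Now $(u,v)\neq(0,0)$ and $Y^r=D_\alpha (Y^s)^\sigma D_\beta$. With $\lambda_j$ as above,
$$\lambda_ru=\omega\bar\lambda_s\bar v,\qquad\lambda_rv=\bar\omega\bar\lambda_s\bar u.$$
If $\lambda_s=0$ then $\lambda_r=0$, which is again impossible. Hence $\omega|v|^2=\bar\omega|u|^2$, and $\omega$ is real.

*$\rho(y)$ reverses orientation.* Since $\rho$ is not mixed, $r\equiv s\pmod 2$, so both are odd. For odd $j$, (5.2) and Cayley–Hamilton give $\rho(y^j)=Y_jJ$, where
$$Y_j=\lambda_jY+\mu_j(Y^\sigma)^{-1},\qquad\lambda_j,\mu_j\in\mathbb R.$$
The off-diagonal entries $u_j,v_j$ of $Y_j$ therefore satisfy
$$u_j\pm\bar v_j=(\lambda_j\mp\mu_j)(u\pm\bar v).\tag{5.3}$$
The relation says that $Y_r$ equals $D_\alpha Y_sD_\beta$ or $D_\alpha Y_s^\sigma D_\beta$. So $(u_r,\bar v_r)$ equals $\omega(u_s,\bar v_s)$ or $\omega(\bar v_s,u_s)$.

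For each choice of sign, $u_r\pm\bar v_r$ is thus $\omega$ or $-\omega$ times $u_s\pm\bar v_s$. If $\omega$ is not real, (5.3) forces all four of these numbers to vanish. Then $y^r$, $y^s$ and $C$ preserve the axis, and $\rho(E)$ is elementary. ∎

Mixed representations do occur, for the Fibonacci manifolds. They satisfy the following restrictions.

**Lemma 5.2.** *Let $y,t$ be orientation-reversing isometries of $\mathbb H^3$, with $t$ of finite order. Suppose that $\langle y,t\rangle$ is non-elementary and preserves no plane. Suppose that*
$$\langle U,V\rangle=\langle y\rangle,\qquad\langle a,b\rangle=\langle t\rangle,\qquad U=aVb,$$
*where $U,a$ preserve orientation and $V,b$ reverse it. Then*
$$a^2\ne1,\quad b^2\ne1,\quad a\ne b^2,\quad\text{and if }a^3=1\text{ then }b^4\ne1\text{ and } b^6\neq 1.\tag{5.4}$$

*Proof.* Write $a=D_\alpha$, $b=D_\beta J$ and $V=XJ$, where $X$ has entries $c,u,v,w$. Put $\alpha^2=e^{i\theta}$ and $\beta^2=e^{i\phi}$. Represent $U$ by the matrix (5.1).

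Since $U$ is an even power of $y$ and $V$ is an odd power, (5.2) shows that $\operatorname{tr}U$ is real and $UX=XU^\sigma$. Also $(u,v)\ne(0,0)$, since the axis is not invariant. Put
$$\xi=\alpha\beta c,\qquad\xi'=\alpha\beta\bar w,\qquad\delta=\xi-\xi',\qquad\kappa=uv=\kappa_1+i\kappa_2 .$$
As $\operatorname{tr}U=\xi+\overline{\xi'}$ is real, so is $\delta$. The diagonal entries of $UX=XU^\sigma$ and the equation $\det X=1$ give
$$\delta\xi=e^{i\phi}|u|^2-e^{i\theta}\kappa,\qquad \delta\xi'=e^{i\theta}\bar\kappa-e^{i\phi}|v|^2,\qquad \xi\overline{\xi'}=1+\kappa.\tag{5.5}$$
The third equation gives $\delta\operatorname{Im}\xi=\delta\operatorname{Im}\xi'=-\kappa_2$. Take the imaginary parts of the difference and the sum of the first two equations, and then the real part of their sum. We obtain
$$(|u|^2+|v|^2)\sin\phi=2\kappa_1\sin\theta,\tag{5.6}$$
$$(|u|^2-|v|^2)\sin\phi=-2\kappa_2(1-\cos\theta),\tag{5.7}$$
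$$\delta\operatorname{tr}U=(|u|^2-|v|^2)\cos\phi+2\kappa_2\sin\theta.\tag{5.8}$$
Since $2|\kappa_1|\le|u|^2+|v|^2$, equation (5.6) gives $|\sin\phi|\le|\sin\theta|$. We now prove six claims.

(i) *$a^2\ne1$.* If $a=1$, then $b=V^{-1}U$ and the whole group is cyclic, hence elementary. If $a$ has order 2, then $\sin\theta=0$, so $\sin\phi=0$ and $b$ has order 2. But the cyclic group $\langle t\rangle$ cannot contain two distinct involutions.

(ii) *$\operatorname{tr}U\ne0$.* Otherwise $U$ has order 2, so $y$ has finite order. The relation $a=Ub^{-1}V^{-1}$ then satisfies the hypotheses of the lemma with the roles of $y$ and $t$ exchanged. Applying (i) to it gives $U^2\ne1$, a contradiction.

(iii) *$\delta\ne0$.* Otherwise $w=\bar c$, and (5.5) gives $|u|=|v|$ and $uv\in\mathbb R$. So $v=\pm\bar u$, and $X$ lies in $\mathrm{SU}(1,1)$ or $\mathrm{SU}(2)$. The whole group then preserves the plane of $J$, or the point where that plane meets the axis. Both are excluded.

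(iv) *$\sin\phi\ne0$, that is, $b^2\ne1$.* Otherwise (i), (5.6) and (5.7) give $uv=0$. By (iii) and the first two equations of (5.5), one of $\xi,\xi'$ is zero. This contradicts $\xi\overline{\xi'}=1$.

(v) *$a\ne b^2$.* If $\theta\equiv2\phi \pmod{2\pi}$, then (iv) and (5.7) give $|u|^2-|v|^2=-4\kappa_2\sin\phi$. Then (5.8) vanishes, contrary to (ii) and (iii).

(vi) *$|\sin\phi|<|\sin\theta|$.* Equality would give $|u|=|v|$ and $\kappa_2=0$, by (5.6). Again (5.8) would vanish.

Finally, if $a^3=1$, then (iv) and (vi) give $0<|\sin\phi|<\sqrt3/2$. This excludes $b^4=1$ and $b^6=1$. ∎

## 6. An asphericity criterion

We use the method of pictures and weights (see [H, BP]), with one extra transfer of weight across arcs.

**Proposition 6.1.** *Suppose that $r+s\ge4$, that $a,b\in C$ satisfy (5.4), and that some homomorphism $C\to\mathbb Z/2$ kills $a$ but not $b$. If $E$ is infinite, it is not virtually a 3-manifold group.*

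*Proof.* By the first symmetry in (3.2) we may assume $r>s$, so $r\ge3$. Write $U=y^r$ and $V=y^s$. Join a $K(C,1)$ to a circle by an edge. This gives an aspherical space $W_0$ with fundamental group $C*\langle y\rangle$. Attach a 2-cell along $Ub^{-1}V^{-1}a^{-1}$ to obtain $W$, with $\pi_1W=E$. We claim that $\pi_2W=0$.

*Pictures.* Suppose not. By transversality, a nonzero class is represented by a picture on $S^2$. Its discs map to the 2-cell, and its arcs map to the midpoint of the joining edge. Each disc meets four arc ends, and its corners read $Ub^{-1}V^{-1}a^{-1}$ or $aVbU^{-1}$ clockwise. Choose a representative with as few discs as possible. It has at least one disc, since $W_0$ is aspherical.

Take an innermost component among those containing discs. It is a connected 4-regular graph on $S^2$. If it has $\nu$ discs, then it has $\nu+2$ complementary regions.

Read the corners anticlockwise around each region. This gives a cyclic word either in the letters $U,V$ (a *$y$-region*) or in the letters $a,b$ (a *$C$-region*). The word is cyclically reduced in these formal letters, since otherwise two mirror-image discs could be cancelled. All regions but at most one contain no further discs. Call these regions *ordinary*. An ordinary region maps into $W_0$, so its word is trivial in $\langle y\rangle\cong\mathbb Z$ or in $C$.

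We will distribute a total weight of $4\nu$ so that every region has non-negative weight and every ordinary region has weight at least 4. This gives the contradiction $4\nu\ge4(\nu+1)$.

We use two observations about ordinary regions.

* The word of an ordinary $y$-region involves both $U$ and $V$. Either it has at least two blocks of each letter, or it is $U^iV^j$ with $|i|\ge s$ and $|j|\ge r$.
* The word of an ordinary $C$-region has an even number of letters $b^{\pm1}$.

*Case 1: $a^3=1$.* Give the corners $U,V,a,b$ the weights $1,1,\frac43,\frac23$ respectively. Every ordinary $y$-region has weight at least 4. Up to rotation and inversion, an ordinary $C$-region of weight less than 4 would read one of
$$a,\quad a^2,\quad b^2,\quad b^4,\quad ab^2,\quad ab^{-2}.$$
None of these is trivial in $C$, by (5.4). For the last two, triviality would imply $b^6=1$.

*Case 2: $a^3\ne1$.* Give each corner weight 1. From the two possible disc labels, an arc has the subword $(UU)^{\pm1}$ on its $y$-side exactly when it has $(ba)^{\mp1}$ on its $C$-side. Across each such arc, transfer weight 1 from the $y$-region to the $C$-region. All weights remain non-negative.

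The weight of an ordinary $y$-region is now the number of its $U$-blocks plus the number of its letters $V^{\pm1}$. This is at least $\min(2+2,\,1+r)=4$.

An ordinary $C$-region with fewer than four corners reads, up to rotation and inversion, one of
$$a,\quad a^2,\quad a^3,\quad b^2,\quad ab^{-2},\quad ab^2.$$
Only the last can be trivial in $C$. It contains the cyclic subword $ba$, so that region has weight $3+1=4$.

This proves that $\pi_2W=0$.

*Euler characteristic.* Embed $C$ in $\mathbb Q/\mathbb Z$. Since $r\ne s$, this embedding extends to a homomorphism $E\to\mathbb Q/\mathbb Z$. Its kernel $K$ has finite index, say $j$.

In the corresponding cover of $W$, the preimage of $K(C,1)$ consists of $j/|C|$ contractible components. Collapse each of them to a point. The result is a finite 2-complex with fundamental group $K$ and trivial $\pi_2$, so it is aspherical. Its Euler characteristic is $j/|C|-j+j>0$. Now apply (Q2). ∎

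## 7. The primitive case

**Lemma 7.1.** *If $E$ is infinite and virtually a 3-manifold group, then one of the following holds.*

1. *$E$ is virtually polycyclic, of Hirsch length at most 3.*
2. *There is a homomorphism $\rho:E\to\operatorname{Isom}(\mathbb H^3)$ with virtually polycyclic kernel and non-elementary image. The image either preserves orientation or preserves no plane.*

*Proof.* By Lemma 3.2, $E$ is one-ended. Take a normal finite-index subgroup $\pi_1M$ as in Section 2.

Suppose that $M$ has an essential torus or annulus, or is Seifert fibred. In the Seifert case, a finite cover has a non-separating vertical torus or annulus. In either case a finite-index subgroup of $E$ splits nontrivially over $\mathbb Z$ or $\mathbb Z^2$. By Lemma 3.2, $E$ itself does not split, so (Q3) gives (1) or (2). Here we use that $M$ is aspherical, and that $\operatorname{Isom}(\mathbb H^2)=\mathrm{PGL}_2(\mathbb R)$ embeds in $\mathrm{PSL}_2(\mathbb C)$.

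Otherwise (Q4) realizes $\pi_1M$ as a Kleinian group whose limit set lies in no circle. By rigidity, conjugation by each element of $E$ is realized by a unique isometry of $\mathbb H^3$. This defines a homomorphism $\rho$ extending the inclusion of $\pi_1M$. Its kernel is finite, so (2) holds. ∎

**Theorem 7.2.** *Let $E$ be an infinite primitive group that is virtually a 3-manifold group. Then one of the following holds:*

* *$a=b$;*
* *$r+s=3$, $|C|$ is even, and $ab^2=1$ or $a^2b=1$.*

*Proof.* Suppose first that $r+s=3$ and $|C|$ is even. By (3.2) we may take $(r,s)=(2,1)$. Write $C=\langle t\rangle$, $a=t^k$ and $b=t^{m-k}$. By (3.1), $E=G_{|C|}(m,k)\rtimes C$. A balanced presentation has Euler characteristic 1, so the conclusion follows from (Q2) and (Q5).

From now on, assume that
$$r+s\ne3\quad\text{or}\quad|C|\text{ is odd}.\tag{7.1}$$
We show that $\Delta$ is infinite and $\Lambda$ is finitely generated. Proposition 4.2 then gives $a=b$.

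**Suppose that Lemma 7.1(2) holds.** We first show that $\rho$ is not mixed. If it were, then $|C|$ would be even, $\rho(y)$ would reverse orientation, and $r+s$ would be odd. By (7.1), $r+s\ge5$. Using (3.2), we may assume that $r$ is even and that $\rho(b)$ reverses orientation.

Apply Lemma 5.2 with $U=\rho(y^r)$ and $V=\rho(y^s)$. It gives (5.4) for $\rho(a),\rho(b)$, and hence for $a,b$. The orientation character kills $a$ but not $b$. This contradicts Proposition 6.1.

So $\rho$ is not mixed, and $\rho(a)=\rho(b)$ by Lemma 5.1. By Lemma 4.1, $\Delta$ is infinite and $\rho(\Lambda)$ is cyclic. Since $\ker\rho$ is virtually polycyclic, $\Lambda$ is finitely generated.

**Suppose that Lemma 7.1(1) holds.** Then $\Lambda$ is finitely generated, and we need only show that $\Delta$ is infinite.

Take a normal poly-$\mathbb Z$ subgroup of finite index in $E$, and pass to its maximal free abelian quotient. This shows that $E$ maps onto an extension of $\mathbb Z^j$ by a finite group, with $1\le j\le3$. Such an extension acts isometrically on $\mathbb R^j$, with $\mathbb Z^j$ acting as a lattice of translations.

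We obtain $\rho:E\to\operatorname{Isom}(\mathbb R^3)$ with infinite image. Its linear part $L:E\to \mathrm O(3)$ has finite image conjugate into $\mathrm{GL}_3(\mathbb Z)$. In particular, elements of $\pm L(E)$ have order $1,2,3,4$ or $6$. Put $L_0=(\det L)\,L:E\to\mathrm{SO}(3)$.

*Case 1: $L_0(E)$ is cyclic.* Then $L(E)$ is abelian, so the complexified affine action is a product of isometric actions on copies of $\mathbb C$. Since $\rho(E)$ is infinite and $L(E)$ is finite, one of these actions has no global fixed point.

In that action we may assume that $C$ fixes $0$. Then $y$ is not a translation, because $|y^r(0)|=|y^s(0)|$ would make the translation trivial. So $y$ is a nontrivial rotation about a nonzero point.

Let $U,V,\alpha,\beta$ be the multipliers of $y^r,y^s,a,b$. The relation gives
$$U=\alpha\beta V,\qquad1-U=\alpha(1-V).$$
Here $V\ne1$, since otherwise $U=1$ too and $y$ has multiplier 1. Dividing the second equation by its complex conjugate gives $U=\alpha^2V$. So $\alpha=\beta$. This action has infinite image and identifies $a$ with $b$, so $\Delta$ is infinite by Lemma 4.1.

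*Case 2: $L_0(E)$ is not cyclic.* Then it fixes no point of the sphere. Regarding $\mathrm{SO}(3)$ as a subgroup of $\mathrm{PSL}_2(\mathbb C)$, Lemma 5.1(1) gives $L_0(a)=L_0(b)$.

If $L(a)=L(b)$, then $\rho(a)=\rho(b)$, because $\rho(C)$ fixes a point. Lemma 4.1 then applies.

Otherwise $L(a)=-L(b)$. Taking determinants in the relation shows that $p=r+s$ is odd. The cyclic group $L(C)\cong\rho(C)$ contains $-I$, which is not a square in $\mathrm O(3)$. So it has order 2 or 6, and Lemma 3.1 excludes order 2. Thus $|C|$ is even, $L_0(C)$ has order 3, and $3\mid d$. By (7.1), $p\ne3$.

If $p=5$, then $L_0(y)^5$ is central in $L_0(E)$ by Lemma 4.1. So is $L_0(y)$, since its order is prime to 5. Then $L_0(E)$ is a finite abelian subgroup of $\mathrm{SO}(3)$ with an element of order 3. Such a group is cyclic, a contradiction.

Hence $p\ge7$ and $d\ge3$, so $\Delta$ is infinite. ∎

## 8. Proof of the Main Theorem

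The implication (3)⇒(1) follows from Scott's compact core theorem, and (1)⇒(2) is (Q1).

Let $\widehat P=P\rtimes\langle t\rangle$ be the group (3.1). Put $a=t^A$, $b=t^B$ and $C=\langle a,b\rangle$, so that $|C|=N$. Then
$$\widehat P=E_1*_C\langle t\rangle,\qquad E_1=\langle C,y\mid y^r=ay^sb\rangle.\tag{8.1}$$
Here $C$ embeds in $E_1$ because it embeds in $\widehat P$.

If $r\ne s$, put $e=\gcd(r,s)$. Then
$$E_1=E_0*_{y_0=y^e}\langle y\rangle,\qquad E_0=\langle C,y_0\mid y_0^{r/e}=ay_0^{s/e}b\rangle,\tag{8.2}$$
where $\langle y\rangle$ is a cyclic group containing $\langle y_0\rangle$ with index $e$. The group $E_0$ is primitive. It is infinite, since otherwise $\widehat P$ would be the fundamental group of a finite graph of finite groups, and $P$ would be virtually free.

We will use the following observation in both remaining implications.

**(∗)** *If $r\ne s$ and $a=b$, then $P\cap E_0$ is the fundamental group of a closed aspherical Seifert manifold.*

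To see this, apply Section 4 to $E_0$. By Lemma 4.1 and Proposition 4.2, $\langle h\rangle$ is central and infinite cyclic, and the quotient $\Delta$ is an infinite triangle group. Every torsion element of $\Delta$ is conjugate into the image of $C$, $\langle y_0\rangle$ or $\langle g\rangle$. The preimages of these three subgroups in $E_0$ are $C\times\langle h\rangle$, $\langle y_0\rangle\cong\mathbb Z$ and $\langle g\rangle\cong\mathbb Z$. So every torsion element of $E_0$ is conjugate into $C$. Since $P$ meets every conjugate of $C$ trivially, $P\cap E_0$ is torsion-free, and (Q6) applies.

**(2)⇒(4).** We may assume $r\ne s$. The subgroups $E_0$ and $E_1$ of $\widehat P$ are virtually 3-manifold groups. By Theorem 7.2, either (F) holds or $a=b$. In the second case we must show that $e=1$.

Suppose that $a=b$ and $e>1$. Then $E_0$ has infinite index in $E_1$, by (8.2). The subgroup $\langle h\rangle$ is infinite, central and of infinite index in $E_1$, so $E_1$ is one-ended. Thus $E_1$ has a finite-index subgroup $\pi_1M$ with $M$ an aspherical 3-manifold.

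By (∗), the group $\pi_1M\cap P\cap E_0$ has nonzero third homology with $\mathbb Z/2$ coefficients. But it has infinite index in $\pi_1M$, so it is the fundamental group of a non-compact aspherical 3-manifold. This is a contradiction. So $e=1$ and (S) holds.

**(4)⇒(3).** The normal subgroup $P$ meets $\langle t\rangle$ trivially. By (8.1), it is therefore a free product of a free group and copies of $P\cap E_1$. It suffices to describe $P\cap E_1$.

*Case (T).* Here $b=a^{-1}$. So $y^r$ is central of infinite order in $E_1$, with quotient $C*\mathbb Z/r$. The preimages of the two factors are $C\times\langle y^r\rangle$ and $\langle y\rangle\cong\mathbb Z$. As in (∗), $P\cap E_1$ is torsion-free. Its image in $C*\mathbb Z/r$ is a finite free product of cyclic groups. So it is a Seifert manifold group by (Q6).

*Case (S), with $r\ne s$.* Here $E_1=E_0$, and (∗) applies.

*Case (F).* By (3.2) we may write
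$$E_0=\langle \tau,y_0\mid\tau^N,\ y_0^2=\tau^2y_0\tau^{-1}\rangle,\qquad C=\langle\tau\rangle.$$
The retraction $\widehat P\to\langle t\rangle$ must send $y_0$ to $\tau$. Hence $P\cap E_0\cong F(2,N)$, by (3.1). The relation gives
$$\tau^{-2}y_0^2\tau^2=y_0\tau=y_0^{-1}\tau^2y_0.$$
So $y_0^2$ is conjugate to $\tau^2$. Since $N$ is even, $y_0^N=1$, and therefore $P\cap\langle y_0\rangle=1$. By (8.2), $P\cap E_1$ is a free product of copies of $F(2,N)$ and cyclic groups.

In each case $P$ has the stated form, and it is a 3-manifold group by (Q6). ∎

**Proof of Corollaries A and B.** In both corollaries $\widehat P$ is primitive. By Lemma 3.2, if $P$ is infinite then it is not virtually free, so the Main Theorem applies.

For $G_n(m,k)$ we have $(A,B)=(k,m-k)$. The groups $S(2,n)$, and the groups $F(2,n)$ with $n$ even, are infinite exactly when $n\ge6$ [CW, §2]. For $F(r,n)$ we have $s=1$ and $(A,B)=(r,-1)$. Substituting these values in (S) and (F) gives the stated conditions. ∎

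**Proof of Corollary C.** A lattice in $\operatorname{Isom}(\mathbb H^3)$ is virtually a 3-manifold group, by Selberg's lemma. It is one-ended and is not a Seifert manifold group. By the last sentence of the Main Theorem, $P\cong F(2,N)$ with $N$ even. For even $N\le6$ this group is finite or virtually abelian [CW, §2], so $N\ge8$. ∎
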